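\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\def\PP{{\mathbf P}}
\def\OO{\mathcal{O}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cG{\mathcal{G}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cN{\mathcal{N}}
\def\cP{\mathcal{P}}
\def\cQ{\mathcal{Q}}
\def\cR{\mathcal{R}}
\def\cS{\mathcal{S}}
\def\cU{\mathcal{U}}
\def\cX{\mathcal{X}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ker}{Ker}

\title[A Catalan bound for the Prym--Green Conjecture]{A Catalan bound for the Prym--Green Conjecture in even genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
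The Prym--Green Conjecture predicts that the Koszul groups $K_{k-2,1}$ and $K_{k-3,2}$ of a general paracanonical curve of genus $2k$ vanish. We prove that for every $k\geq 3$ and every level $\ell\geq 2$ their dimension is at most $\frac{3}{k}\binom{2k-4}{k-3}$, a difference of consecutive Catalan numbers. The proof uses an elliptic normal curve with secant lines, about half of which are rulings of an elliptic scroll.
\end{abstract}

\maketitle

We work over $\mathbb C$. Let $\cR_{g,\ell}$ be the irreducible moduli space of pairs $[C,\eta]$, where $C$ is a smooth curve of genus $g$ and $\eta\in \Pic^0(C)$ has order exactly $\ell\geq 2$. We write
$$b_{p,q}:=\dim K_{p,q}(C,K_C\otimes \eta)$$
for the graded Betti numbers of the \emph{paracanonical curve} $\phi_{K_C\otimes\eta}:C\to \PP^{g-2}$. The Prym--Green Conjecture of \cite{FL} and \cite{CEFS} asserts that for a general pair the resolution is \emph{natural}, meaning that $b_{p+1,1}\cdot b_{p,2}=0$ for every $p$.

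\vskip 4pt

In odd genus this was proved by Farkas and Kemeny: for $\ell=2$ in \cite{FK1}, for $\ell\geq \sqrt{(g+2)/2}$ in \cite{FK2}, and for all levels in \cite{FK3}. In even genus $g=2k$ one has $b_{k-2,1}=b_{k-3,2}$, and the conjecture says that this number is zero. Its vanishing is known in finitely many genera. It was verified by computer for small levels and $g\leq 18$ in \cite{CEFS}, and for $\ell=2$ and $20\leq g\leq 30$ by Payne and Willwacher \cite{PW}. There are two exceptions in this range: in level $2$ the conjecture fails for $g=8$ by \cite{CFVV} and for $g=16$ by \cite{Tr}.

\vskip 4pt

Our main result bounds the disputed Betti number in all even genera, with no restriction on the level. We denote by $c_n:=\frac{1}{n+1}\binom{2n}{n}$ the Catalan numbers.

\begin{thm}\label{main}
Let $g=2k\geq 6$ and $\ell\geq 2$. A general level $\ell$ curve $[C,\eta]\in \cR_{g,\ell}$ satisfies
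$$\dim K_{k-2,1}(C,K_C\otimes \eta)=\dim K_{k-3,2}(C,K_C\otimes \eta)\leq \frac{3}{k}\binom{2k-4}{k-3}=c_{k-1}-c_{k-2}.$$
\end{thm}

This falls short of the Prym--Green Conjecture in even genus, which remains open. To measure the bound, we compare it with the neighbouring entry of the Betti table. The Hilbert function forces $b_{k-3,1}\geq \frac{k-3}{k-1}\binom{2k-1}{k-2}$. Hence for $k\geq 4$ and in every level
$$\frac{b_{k-2,1}}{b_{k-3,1}}\leq \frac{3(k-2)(k+1)}{2(k-3)(2k-1)(2k-3)}=\frac{3}{4g}+O\Bigl(\frac{1}{g^2}\Bigr).$$

One can also compare with $K3$ sections. For $\ell=2$ or $\ell\geq \sqrt{(g+2)/2}$, they are used in \cite{FK2} to prove the adjacent vanishings $b_{k-1,1}=b_{k-4,2}=0$. It is observed there that these curves always have $b_{k-2,1}\neq 0$, because they inherit the syzygies of a $K3$ surface in $\PP^{2k-2}$. Such a surface has $b_{k-2,1}\geq \binom{2k-3}{k-3}$, and the bound of Theorem \ref{main} is $\frac{3}{g-3}$ times this number.

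\vskip 6pt

We now describe the proof. We specialize $C$ to the union of an elliptic normal curve $E\subset \PP^{2k-2}$ and $2k-1$ secant lines. Such a union is a limit of paracanonical curves of any given level. Following Voisin \cite{V} and Ein--Lazarsfeld \cite{EL}, we view syzygies as sections on the symmetric product $E_k$. Since $E_k$ is a projective bundle over the elliptic curve $J=\Pic^k(E)$, they become sections of the kernel of a family of Koszul maps parametrized by $J$. Fibrewise, these maps present the Koszul modules studied in \cite{AFPRW}. The idea of reaching the even genus conjecture through the Koszul module of a degenerate curve appears in Farkas' survey \cite{F}.

The bound comes from the choice of the secants. We take $k+1$ of them of the form $\overline{x,x+\tau}$, where $\tau$ has order two, and the other $k-2$ general. The kernel in question is then an extension of two semistable bundles on $J$, both of rank $\binom{2k-4}{k-3}$, with slopes $-\frac{3}{k}$ and $\frac{3}{k}$. Riemann--Roch on $J$ gives Theorem \ref{main}.

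\section{Koszul maps and Grassmannians}

We fix $k\geq 3$ throughout. Let $\cU$ be a vector bundle of rank $k$ on a smooth variety $T$, and set $\cS:=\Sym^{k-3}\cU$, which has rank $\binom{2k-4}{k-3}$. Consider the Koszul differential
$$\delta:\bigwedge^2\cU\otimes \cS\longrightarrow \cU\otimes \Sym^{k-2}\cU,\qquad (u\wedge v)\otimes p\mapsto u\otimes vp-v\otimes up.$$
To a morphism of vector bundles $\phi:\cK\to \bigwedge^2\cU$ we associate the sheaf
$$\cG(\phi):=\Ker\Bigl\{\delta\circ(\phi\otimes \mathrm{id}):\cK\otimes \cS\longrightarrow \cU\otimes \Sym^{k-2}\cU\Bigr\}.$$
We do not require $\phi$ to be injective.

\begin{definition}
The morphism $\phi$ is \emph{non-resonant} if, for every $t\in T$ and every two-dimensional quotient $Q$ of the fibre $\cU_t$, the induced map $\cK_t\to \bigwedge^2Q$ is non-zero.
\end{definition}

The next result follows from the Bott vanishing argument for Koszul modules in \cite{AFPRW}, carried out in a family.

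\begin{prop}\label{kernel}
If $\cK$ has rank $2k-2$ and $\phi$ is non-resonant, then
$$\cG(\phi)\cong \cS^{\vee}\otimes \det \cK\otimes (\det \cU)^{-2}.$$
\end{prop}

\begin{proof}
Let $\pi:\mathbf G\to T$ be the Grassmann bundle of rank two quotients of $\cU$. It has relative dimension $2k-4$. Let $\cQ$ be the universal quotient, $\OO(1):=\det \cQ$ and $\cE:=\Sym^{k-3}\cQ$. By Bott's theorem \cite[Chapter 4]{W}, we have $\pi_*\cE=\cS$, and $\pi_*\cE(1)$ is the Schur functor $\mathbb S_{(k-2,1)}\cU$. For $1\leq j\leq 2k-4$, the sequence
$$(2k-4-j,\ k-2-j,\ k-3,\ldots,1,0)$$
has a repeated entry. The same theorem therefore gives
\begin{equation}\label{bott}
R\pi_*\cE(-j)=0 \quad \text{for } 1\leq j\leq 2k-4.
\end{equation}
We have $\omega_{\mathbf G/T}=\pi^*(\det \cU)^2\otimes\OO(-k)$ and $\cE^{\vee}=\cE(3-k)$. Relative duality yields
\begin{equation}\label{top}
R^{2k-4}\pi_*\cE(3-2k)\cong \cS^{\vee}\otimes (\det \cU)^{-2}.
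\end{equation}

By Pieri's rule, $\mathbb S_{(k-2,1)}\cU$ occurs exactly once in $\bigwedge^2\cU\otimes \cS$. Both $\delta$ and the multiplication map $\bigwedge^2\cU\otimes\cS\to \pi_*\cE(1)$ are projections onto this summand, so they have the same kernel. Hence
$$\cG(\phi)=\pi_*\mathcal Z,\quad \text{where }\ \mathcal Z:=\Ker\bigl\{\pi^*\cK\otimes \cE\to \cE(1)\bigr\}.$$
Non-resonance says that $\pi^*\cK\to \OO(1)$ is surjective. Its Koszul complex is then exact and gives a resolution
$$0\to \bigwedge^{2k-2}\pi^*\cK\otimes \cE(3-2k)\to \cdots\to \bigwedge^3\pi^*\cK\otimes \cE(-2)\to \bigwedge^2\pi^*\cK\otimes \cE(-1)\to \mathcal Z\to 0.$$
By (\ref{bott}), all direct images of the $2k-4$ intermediate terms vanish. Thus $\pi_*\mathcal Z\cong \det\cK\otimes R^{2k-4}\pi_*\cE(3-2k)$, and (\ref{top}) finishes the proof.
\end{proof}

\section{Secant lines to an elliptic curve}

Let $(E,o)$ be an elliptic curve and $J:=\Pic^k(E)$. We write $p$ for any projection to $J$ from a product. Identify $J$ with $E$ by $a\mapsto \OO_E(a+(k-1)o)$, and take the Poincar\'e bundle
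$$\cP:=\OO_{E\times J}\bigl(\Delta+(k-1)(\{o\}\times J)-E\times \{o\}\bigr),$$
where $\Delta$ is the diagonal. Then $c_1(\cP)^2=-2$, and $\cP_x:=\cP|_{\{x\}\times J}$ has degree zero for all $x\in E$. We set
$$\cA:=p_*\cP,\qquad \cU:=\cA^{\vee},\qquad \cS:=\Sym^{k-3}\cU.$$
The bundle $\cA$ has rank $k$ and degree $\chi(\cP)=-1$. It is the Fourier--Mukai transform of a line bundle, hence simple \cite{Mu}. An indecomposable bundle on an elliptic curve is semistable, and in characteristic zero symmetric powers of semistable bundles are semistable. Therefore
\begin{equation}\label{slope}
\deg \cU=1,\qquad \cS \text{ is semistable},\qquad \mu(\cS)=1-\frac{3}{k}.
\end{equation}

Evaluation at $x\in E$ defines a morphism $f_x:\cP_x^{-1}\to \cU$. For $x\neq y$ we put
$$P_{x,y}:=\cP_x^{-1}\otimes \cP_y^{-1}\in \Pic^0(J),\qquad \omega_{x,y}:=f_x\wedge f_y:P_{x,y}\longrightarrow \bigwedge^2\cU.$$
A two-dimensional quotient of the fibre of $\cU$ at $A\in J$ is the same as a pencil $\langle s,s'\rangle\subset H^0(E,A)$. The value of $\omega_{x,y}$ on this pencil is $s(x)s'(y)-s'(x)s(y)$.

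\vskip 4pt

Fix a point $\tau\in E$ of order two, and let $\nu:E\to E':=E/\langle\tau\rangle$ be the quotient map. We first show that the forms $\omega_{x,x+\tau}$ factor through a bundle of positive degree.

\begin{lem}\label{scroll}
There exist a vector bundle $\cB$ on $J$, of rank $k$ and degree $2$, and a morphism $\beta:\cB\to \bigwedge^2\cU$ with the following properties.
\begin{enumerate}
\item Each $\omega_{x,x+\tau}$ is the composition of $\beta$ with a morphism $P_{x,x+\tau}\to \cB$.
\item If $x_1,\ldots,x_{k+1}\in E$ have distinct images in $E'$, these morphisms give an exact sequence
$$0\longrightarrow \cN\longrightarrow \bigoplus_{i=1}^{k+1}P_{x_i,x_i+\tau}\longrightarrow \cB\longrightarrow 0,$$
in which $\cN$ is a line bundle of degree $-2$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $t$ be translation by $\tau$ on the first factor of $E\times J$. Lift $t$ to an involution of $\cP\otimes t^*\cP$ by exchanging the two factors and changing the sign. With this linearization, $\cP\otimes t^*\cP$ descends to a line bundle $\cD$ on $E'\times J$, of degree $k$ on the fibres of $p$. Since $t^*\cP$ is numerically equivalent to $\cP$, we find
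$$c_1(\cD)^2=\frac12\bigl(2c_1(\cP)\bigr)^2=-4.$$
So $p_*\cD$ has rank $k$ and degree $\chi(\cD)=-2$. Let $\cB:=(p_*\cD)^{\vee}$, and let $\beta$ be the transpose of
$$\bigwedge^2\cA\longrightarrow p_*\cD,\qquad s\wedge s'\mapsto s\otimes t^*s'-s'\otimes t^*s.$$
Composing the displayed map with evaluation at $\nu(x)$ gives the transpose of $\omega_{x,x+\tau}$. This proves (1).

A non-zero section of a line bundle of degree $k$ on $E'$ cannot vanish at $k+1$ points. Hence the evaluation map $p_*\cD\to \bigoplus_{i=1}^{k+1} P_{x_i,x_i+\tau}^{-1}$ is injective on every fibre, and its transpose is surjective. The kernel of the transpose has rank one and degree $-\deg\cB=-2$.
\end{proof}

\begin{lem}\label{nonres}
For $k-2$ general pairs $(x_i,y_i)\in E\times E$, indexed by $k+2\leq i\leq 2k-1$, the morphism
$$\phi':=\bigl(\beta,(\omega_{x_i,y_i})_i\bigr):\ \cK':=\cB\oplus \bigoplus_{i=k+2}^{2k-1}P_{x_i,y_i}\longrightarrow \bigwedge^2\cU$$
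is non-resonant.
\end{lem}

\begin{proof}
The Grassmann bundle $\mathbf G\to J$ parametrizes all pencils of degree $k$ on $E$. Let $Y\subset \mathbf G$ be the zero locus of the map $\pi^*\cB\to \OO(1)$ induced by $\beta$. We claim that $\dim Y\leq k-3$.

Take a pencil in $Y$. Let $D$ be its base divisor and $h:E\to \PP^1$ the map given by its moving part. By Lemma \ref{scroll}(1), $h(x)=h(x+\tau)$ for general $x$. Thus the moving part is pulled back from a base point free pencil on $E'$, of some degree $d\geq 2$, and $\deg D=k-2d$. Pencils of degree $d$ on $E'$ depend on $1+2(d-2)=2d-3$ parameters, while $D$ depends on $k-2d$. The sum is $k-3$ for each of the finitely many values of $d$, which proves the claim.

On any given pencil, $\omega_{x,y}$ is non-zero for general $(x,y)$. So for any closed subset of $\mathbf G$, a general $\omega_{x,y}$ vanishes identically on none of its irreducible components. Cutting $Y$ successively by $k-2$ such forms leaves the empty set.
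\end{proof}

From now on we fix $2k-1$ pairs $(x_i,y_i)$, consisting of $4k-2$ distinct points of $E$. We take $y_i=x_i+\tau$ for $i\leq k+1$, and the remaining pairs as in Lemma \ref{nonres}. We set
$$\phi:=(\omega_{x_i,y_i})_i:\ \cK:=\bigoplus_{i=1}^{2k-1}P_{x_i,y_i}\longrightarrow \bigwedge^2\cU.$$

\begin{prop}\label{estimate}
For every line bundle $\Lambda$ of degree one on $J$,
$$h^0\bigl(J,\cG(\phi)\otimes \Lambda\bigr)\leq \frac{3}{k}\binom{2k-4}{k-3}.$$
\end{prop}

\begin{proof}
By Lemma \ref{scroll}, $\phi$ is the composition of $\phi'$ with a surjection $\cK\to \cK'$ whose kernel is $\cN$. This gives an exact sequence
\begin{equation}\label{extension}
0\longrightarrow \cN\otimes \cS\otimes \Lambda\longrightarrow \cG(\phi)\otimes \Lambda\longrightarrow \cG(\phi')\otimes \Lambda\longrightarrow 0.
\end{equation}
By (\ref{slope}), the bundle on the left is semistable of slope $-2+(1-\frac3k)+1=-\frac3k$. It therefore has no sections.

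The bundle $\cK'$ has rank $2k-2$ and degree $2$. By Lemma \ref{nonres} we can apply Proposition \ref{kernel} to $\phi'$, and we obtain
$$\cG(\phi')\otimes\Lambda\cong \cS^{\vee}\otimes \det\cK'\otimes (\det\cU)^{-2}\otimes \Lambda.$$
This bundle is semistable of rank $\binom{2k-4}{k-3}$ and slope $-(1-\frac3k)+2-2+1=\frac3k$. A semistable bundle of positive slope on an elliptic curve has no $H^1$, so its space of sections has dimension equal to its degree $\frac3k\binom{2k-4}{k-3}$.
\end{proof}

\section{Limits of level curves}

Let $X:=E\cup R_1\cup\ldots\cup R_{2k-1}$ be the nodal curve obtained by attaching to $E$ disjoint smooth rational curves $R_i$, with $R_i\cap E=\{x_i,y_i\}$. Its arithmetic genus is $2k$. We make the $R_i$ the exceptional components of a limit level structure, in the sense of \cite{CCC} and \cite{CEFS}. We give the construction in order to check the exact order of the torsion bundle.

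\begin{lem}\label{level}
For each $\ell\geq 2$ there exist a projective smoothing $\cX\to \operatorname{Spec}\mathbb C[[t]]$ of $X$ and a line bundle $\eta$ on $\cX$ such that $\eta$ has order exactly $\ell$ on the geometric generic fibre, degree $1$ on each $R_i$, and degree $-(2k-1)$ on $E$.
\end{lem}

\begin{proof}
The nodes of $X$ can be smoothed independently. Choose $\cX$ with local equation $uv=t$ at each $x_i$ and $uv=t^{\ell-1}$ at each $y_i$. Then $\cX$ is normal, and a multiple $nR_i$ is Cartier precisely when $\ell-1$ divides $n$. The divisor $(\ell-1)R_i$ cuts out $(\ell-1)x_i+y_i$ on $E$. Its total degree on $X$ is zero, so it has degree $-\ell$ on $R_i$. The line bundle
$$\mathcal H:=\OO_{\cX}\Bigl(-(\ell-1)\sum_i R_i\Bigr)$$
thus has degree $\ell$ on each $R_i$ and degree $-\ell(2k-1)$ on $E$.

The group of line bundles of multidegree zero on $X$ is divisible, so $\mathcal H|_X$ has an $\ell$-th root. Since $H^2(X,\OO_X)=0$ and multiplication by $\ell$ is invertible on $H^1(X,\OO_X)$, this root lifts to every infinitesimal neighbourhood of $X$. By Grothendieck's existence theorem there is a line bundle $\eta$ on $\cX$ with $\eta^{\otimes \ell}\cong \mathcal H$. It has the stated degrees, and $\eta^{\otimes\ell}$ is trivial on the generic fibre.

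Suppose $\eta^{\otimes d}$ is trivial on the geometric generic fibre. By flat base change it is trivial on the generic fibre, so it is represented by a Cartier divisor supported on $X$. After subtracting a multiple of $X$, we may write this divisor as $\sum_i m_i(\ell-1)R_i$. Its degree on $R_1$ is $d=-m_1\ell$, so $\ell$ divides $d$.
\end{proof}

Let $C$ be the geometric generic fibre of $\cX$. Set $\cL:=\omega_{\cX/\mathbb C[[t]]}\otimes \eta$ and $L:=\cL|_E$. Then $\cL$ has degree $1$ on each $R_i$, and $L$ has degree $2k-1$. A section of $\OO_{R_i}(1)$ can be prescribed arbitrarily at $x_i$ and $y_i$, and is determined by these values. Therefore
$$V:=H^0(X,\cL|_X)\cong H^0(E,L)\quad \text{and}\quad H^1(X,\cL|_X)=0.$$
As $L$ is very ample, $\cL|_X$ is globally generated. It maps $E$ to an elliptic normal curve and $R_i$ to the secant line $\overline{x_iy_i}$.

It follows that the kernel $M$ of the evaluation map $H^0(\cX,\cL)\otimes \OO_{\cX}\to \cL$ is locally free of rank $2k-2$, and that it restricts to the kernel bundles $M_X$ and $M_C$ of the two fibres. By semicontinuity,
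\begin{equation}\label{semicont}
h^0\Bigl(C,\bigwedge^kM_C\otimes K_C\Bigr)\leq h^0\Bigl(X,\bigwedge^kM_X\otimes \omega_X\Bigr).
\end{equation}

\section{Syzygies of paracanonical curves of even genus}

In this section we bound the right hand side of (\ref{semicont}) by means of Proposition \ref{estimate}, and we deduce Theorem \ref{main}.

\subsection{The symmetric product.}
The Abel--Jacobi map $a:E_k\to J$ identifies $E_k$ with the bundle of lines in $\cA$. Thus $a_*\OO(j)=\Sym^j\cU$ for $j\geq 0$. The universal divisor in $E\times E_k$ is the zero scheme of the tautological section of $(\mathrm{id}\times a)^*\cP\otimes \OO(1)$. In particular, the reduced divisor $H_x:=x+E_{k-1}$ is defined by
$$f_x\in H^0(J,\cU\otimes \cP_x)=H^0\bigl(E_k,\OO(1)\otimes a^*\cP_x\bigr).$$

Let $L^{[k]}$ be the bundle on $E_k$ with fibre $H^0(L|_D)$ at $D$, and put $N_L:=\det L^{[k]}$. The determinant of evaluation gives an isomorphism $\bigwedge^kV\cong H^0(E_k,N_L)$, see \cite{V} and \cite{EL}. At a reduced divisor $z_1+\cdots+z_k$, the value of $\alpha\in\bigwedge^kV$ is its successive contraction with the evaluations at $z_1,\ldots,z_k$.

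The sheaf $\cA':=p_*(L\otimes \cP^{-1})$ is locally free of rank $k-1$ and degree $\chi(L\otimes\cP^{-1})=-1$. Pushing forward the restriction sequence of the universal divisor, twisted by $L$, gives
$$0\longrightarrow a^*\cA'\otimes \OO(-1)\longrightarrow V\otimes \OO_{E_k}\longrightarrow L^{[k]}\longrightarrow 0.$$
Taking determinants, we find
\begin{equation}\label{NL}
N_L\cong \OO(k-1)\otimes a^*\Lambda,\quad \text{where } \Lambda:=(\det\cA')^{-1} \text{ has degree one.}
\end{equation}

\begin{prop}\label{injection}
There is an injective linear map
$$H^0\Bigl(X,\bigwedge^kM_X\otimes \omega_X\Bigr)\hookrightarrow H^0\bigl(J,\cG(\phi)\otimes \Lambda\bigr).$$
\end{prop}

\begin{proof}
Choose a basis $\rho_0,\rho_1,\ldots,\rho_{2k-1}$ of $H^0(X,\omega_X)$ as follows. The form $\rho_0$ is holomorphic on $E$ and zero on every $R_i$. For $i\geq 1$, the restriction of $\rho_i$ to $E$ has residues $1$ and $-1$ at $x_i$ and $y_i$, and no other poles. Then $\rho_i$ generates $\omega_X$ along $R_i$ and is zero on $R_j$ for $j\neq i$.

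For $z\in X$, the fibre of $\bigwedge^kM_X$ at $z$ is the kernel of the contraction $\iota_z$ of $\bigwedge^kV$ with evaluation at $z$. A section of $\bigwedge^kM_X\otimes\omega_X$ is thus a tensor $\sigma=\sum_{i=0}^{2k-1}\alpha_i\otimes \rho_i$, with $\alpha_i\in \bigwedge^kV$, such that
\begin{equation}\label{cycle}
\sum_{i=0}^{2k-1}\iota_z(\alpha_i)\,\rho_i(z)=0\quad \text{for all } z\in X.
\end{equation}

Along $R_i$ only the $i$-th term of (\ref{cycle}) survives. Hence $\iota_{x_i}\alpha_i=\iota_{y_i}\alpha_i=0$ for $i\geq 1$, so the section $\alpha_i$ of $N_L$ vanishes on $H_{x_i}+H_{y_i}$. By (\ref{NL}) we can write uniquely
$$\alpha_i=q_i\,f_{x_i}f_{y_i},\qquad q_i\in H^0\bigl(J,P_{x_i,y_i}\otimes \cS\otimes \Lambda\bigr).$$
We send $\sigma$ to $q:=(q_1,\ldots,q_{2k-1})\in H^0(J,\cK\otimes \cS\otimes \Lambda)$. If $q=0$, then (\ref{cycle}) gives $\iota_z\alpha_0=0$ for general $z\in E$, whence $\alpha_0=0$. The map is therefore injective.

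\vskip 3pt

It remains to check that $q$ is a section of $\cG(\phi)\otimes\Lambda$. Let $\widetilde\rho_i$ be the rational one-form on $E_k$ whose pull-back to $E^k$ is $\sum_{j=1}^k\mathrm{pr}_j^*\rho_i$. For general $z_1,\ldots,z_k\in E$, take (\ref{cycle}) at $z=z_j$ and contract with the evaluations at the other $k-1$ points. This gives
$$\sum_{i}\alpha_i(z_1,\ldots,z_k)\,\rho_i(z_j)=0\quad\text{for } j=1,\ldots,k.$$
In other words, $\sum_i\alpha_i\,\widetilde\rho_i=0$ as a rational one-form on $E_k$ with values in $N_L$.

Restrict this identity to a fibre $|A|\cong \PP^{k-1}$ of $a$. The form $\widetilde\rho_0$ is regular, so it restricts to zero. For $i\geq 1$, the form $\widetilde\rho_i$ has logarithmic poles along $H_{x_i}$ and $H_{y_i}$, with residues $1$ and $-1$, and no other poles. Since $\PP^{k-1}$ has no non-zero regular one-forms, $\widetilde\rho_i$ restricts to $d\log(f_{x_i}/f_{y_i})$. On every fibre we obtain
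$$\sum_{i=1}^{2k-1}q_i\,\bigl(f_{y_i}\,df_{x_i}-f_{x_i}\,df_{y_i}\bigr)=0.$$
Identify $u\otimes P\in\cU_A\otimes \Sym^{k-2}\cU_A$ with the polynomial one-form $P\,du$ on $H^0(E,A)$. The last equation then reads $\delta\bigl(\sum_i\omega_{x_i,y_i}\otimes q_i\bigr)=0$, as required.
\end{proof}

\subsection{The bound in genus $g=2k$.}

\begin{proof}[Proof of Theorem \ref{main}]
Let $[C,\eta]\in\cR_{2k,\ell}$ be any pair for which $L_C:=K_C\otimes\eta$ is globally generated, and let $M_C$ be its kernel bundle. Since $H^1(C,L_C)=0$, the kernel bundle description of Koszul cohomology \cite{La} gives
\begin{align*}
K_{k-2,1}(C,L_C)&\cong H^0\Bigl(C,\bigwedge^{k-2}M_C\otimes L_C\Bigr)\Big/\bigwedge^{k-1}H^0(C,L_C),\\
K_{k-3,2}(C,L_C)&\cong H^1\Bigl(C,\bigwedge^{k-2}M_C\otimes L_C\Bigr).
\end{align*}
The bundle $M_C$ has rank $2k-2$ and determinant $L_C^{-1}$, so
$$\chi\Bigl(\bigwedge^{k-2}M_C\otimes L_C\Bigr)=(2k-1)\Bigl[\binom{2k-2}{k-2}-2\binom{2k-3}{k-3}\Bigr]=\binom{2k-1}{k-1}.$$
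The two Koszul groups therefore have the same dimension. Moreover $\bigwedge^{k-2}M_C^{\vee}\cong \bigwedge^kM_C\otimes L_C$, and Serre duality gives
$$b_{k-2,1}=b_{k-3,2}=h^0\Bigl(C,\bigwedge^kM_C\otimes K_C\Bigr).$$

Now take for $[C,\eta]$ the geometric generic fibre in Lemma \ref{level}. Combining (\ref{semicont}) with Propositions \ref{injection} and \ref{estimate}, we get
$$b_{k-3,2}\leq h^0\bigl(J,\cG(\phi)\otimes\Lambda\bigr)\leq \frac3k\binom{2k-4}{k-3}.$$
The line bundle $\Lambda$ depends on the level structure, but Proposition \ref{estimate} holds for every $\Lambda$ of degree one. Global generation together with this inequality is an open condition on $\cR_{2k,\ell}$, and we have shown that the open set is non-empty. As $\cR_{2k,\ell}$ is irreducible, the bound holds at a general point.

Finally, $\binom{2k-4}{k-3}=(k-2)c_{k-2}$ and $c_{k-1}=\frac{4k-6}{k}c_{k-2}$, so the bound equals $c_{k-1}-c_{k-2}$.
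\end{proof}

\begin{remark}
The proof does not use the class of the extension (\ref{extension}). Its connecting homomorphism
$$H^0\bigl(J,\cG(\phi')\otimes\Lambda\bigr)\longrightarrow H^1\bigl(J,\cN\otimes\cS\otimes\Lambda\bigr)$$
is a square matrix of size $c_{k-1}-c_{k-2}$, with kernel $H^0(J,\cG(\phi)\otimes\Lambda)$. If it is invertible for one choice of the secants and of the root in Lemma \ref{level}, then the Prym--Green Conjecture holds on $\cR_{2k,\ell}$. We have not been able to decide when this happens. By \cite{CFVV} and \cite{Tr}, it never does for $\ell=2$ and $k\in\{4,8\}$.
\end{remark}

\end{document}
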